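# Non-commutative martingale inequalities at p = 1 and below

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which finite families of martingale transforms characterize the non-commutative Hardy space $\mathcal H^1$ of a tensor product filtration. The criterion is algebraic, and strictly stronger than Janson's commutative one. It follows from two-sided Burkholder-Gundy inequalities, at $p=1$ and slightly below, for martingales whose increments obey linear constraints. As applications we obtain a two-sided $L^1$-inequality for Ito-Clifford integrals and a Fefferman-Stein decomposition of non-commutative $BMO$.

**Plan.**

0. Introduction
1. Preliminaries
2. The main result
3. Examples
4. Applications to the Ito-Clifford integral

Appendix

## 0. Introduction

Pisier and Xu [PX] proved that, for $1<p<\infty$, the $L^p$-norm of a non-commutative martingale is equivalent to a norm built from its row and column square functions. They also identified the dual of $\mathcal H^1$ with a $BMO$ space. At $p=1$ only the inequality $\|x\|_1\lesssim\|x\|_{\mathcal H^1}$ remains.

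In classical analysis the missing inequality is restored by finitely many singular integrals. A function lies in $H^1(\mathbb R^d)$ iff it is integrable together with its Riesz transforms. Dually, $BMO=L^\infty+\sum R_jL^\infty$ ([FS]; see also [U]). Janson [J] found the martingale version. On a homogeneous tree, let $T_j$ apply a fixed matrix $A_j$ to each martingale difference. Then
$$\|x\|_{\mathcal H^1}\approx\|x\|_1+\sum_j\|T_jx\|_1\tag{0.1}$$
iff the $A_j$ have no common real eigenvector. The proof combines the subharmonicity of a power $q<1$ with Doob's maximal inequality.

For operators, the basic example already fails. Haagerup and Pisier [HP] showed that analytic martingales with values in the trace class are not unconditional. Thus the conjugate function does not characterize $\mathcal H^1$. The operator-valued theory has been built on square functions and atoms instead (cf. [Me], [BCPY]), and we know of no earlier non-commutative result of the form (0.1).

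We consider filtrations $\mathcal M_0\otimes\mathcal A^{\otimes n}$ with $\mathcal A$ finite-dimensional. They include operator-valued martingales on trees, the hyperfinite II$_1$ factor and Clifford algebras. We prove that (0.1) holds for all $\mathcal M_0$ iff
$$A_jX=XA_j^{t}\ \text{ for all } j\quad\Longrightarrow\quad X=0.\tag{0.2}$$
In particular, one transform is never enough, while two suffice for the hyperfinite factor. For an algebra of transforms, the criterion is Janson's with "real" replaced by "complex".

The main result (Theorem 2.1) is more general. It concerns tuples of martingales whose increments lie in a prescribed subspace, as in the commutative model of [J] and [ASW]. For these tuples both Burkholder-Gundy inequalities hold at $p=1$ iff the first prolongation of the subspace vanishes. In that case they also hold for some $p<1$.

The proof uses no subharmonic power. We write the Hardy norm as a sum over dyadic levels, show that most levels contribute little, and absorb the remaining ones by truncation. The stopping arguments rest on Cuculescu's projections [Cu], used at all levels as in [R] and [PR]. Lemma 2.5 was suggested by Petz's analysis of equality in operator convexity inequalities [Pe].

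Section 3 derives (0.2) and gives examples. Section 4 treats the Ito-Clifford integral at $p=1$, and the appendix treats $BMO$.

## 1. Preliminaries

Let $\mathcal A$ be a finite-dimensional von Neumann algebra with a faithful tracial state. Let $h_1,\dots,h_m$ be a self-adjoint orthonormal basis of its mean zero part. Let $\mathcal M_0$ be a finite von Neumann algebra with a normal faithful tracial state. The algebras $\mathcal M_n=\mathcal M_0\otimes\mathcal A^{\otimes n}$ generate $(\mathcal M,\tau)$, with conditional expectations $\mathcal E_n$.

Write $h_{n,k}$ for $h_k$ in the $n$-th copy of $\mathcal A$. For $z\in\mathcal M_n^m$ put $z\cdot h=\sum_kz_kh_{n+1,k}$. Since $h_{n+1,k}$ commutes with $\mathcal M_n$,
$$\mathcal E_n(z\cdot h)=0,\qquad \mathcal E_n|z\cdot h|^2=\sum_k|z_k|^2,\qquad\mathcal E_n|(z\cdot h)^*|^2=\sum_k|z_k^*|^2 .$$
There is also $\kappa=\kappa(\mathcal A)\ge1$ such that
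$$z\le\kappa\,\mathcal E_nz\qquad(0\le z\in\mathcal M_{n+1}).\tag{1.1}$$

Every martingale has the form $x_{n+1}-x_n=\varphi_n\cdot h$. We call the $\varphi_n$ its *coefficients*. Until Section 3 we take $x_0=0$. A finite martingale is identified with its last term.

Fix a subspace $V\subset\mathbb C^J\otimes\mathbb C^m$. A *$V$-martingale* is a tuple $x=(x^1,\dots,x^J)$ of martingales such that $(\varphi^j_{n,k})_{j,k}\in V\otimes L^1(\mathcal M_n)$ for all $n$. The *first prolongation* $V^{(1)}$ is the space of tensors $\Theta=(\Theta^j_{kl})$ such that
$$(\Theta^j_{kl})_{j,k}\in V\ \text{ for all }l,\qquad(\Theta^j_{kl})_{j,l}\in V\ \text{ for all }k .$$
No symmetry in $k,l$ is assumed.

Let $\theta$ run over a basis of the annihilator of $V$. If $V^{(1)}=0$, then $\Theta$ is a fixed linear function of the quantities
$$\sum_{j,k}\theta_{jk}\Theta^j_{kl},\qquad\sum_{j,l}\theta_{jl}\Theta^j_{kl}.\tag{1.2}$$
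The same then holds for tensors with operator entries.

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $\mathcal A$ and $V$. Norms of tuples are taken over all indices; for instance $\|\varphi_n\|_2^2=\sum_{j,k}\|\varphi^j_{n,k}\|_2^2$. The trace of the support of $z$ is denoted $\operatorname{rk}z$.

Following [PX], $\|x\|_{\mathcal H^1}$ is the infimum of
$$\Big\|\Big(\sum|dy_n|^2\Big)^{1/2}\Big\|_1+\Big\|\Big(\sum|dz_n^*|^2\Big)^{1/2}\Big\|_1$$
over martingale decompositions $x=y+z$. For $\frac12\le p\le1$ we use the conditioned version
$$\|x\|_{\mathsf h^p}^p=\inf\Big\{\Big\|\Big(\sum_{n,k}|a_{n,k}|^2\Big)^{1/2}\Big\|_p^p+\Big\|\Big(\sum_{n,k}|b_{n,k}^*|^2\Big)^{1/2}\Big\|_p^p\Big\},$$
where $\varphi_n=a_n+b_n$ with $a_{n,k},b_{n,k}\in L^p(\mathcal M_n)$. The next lemma is known (cf. [BCPY], [JRWZ]).

**Lemma 1.1.** *For finite martingales, $\|x\|_p\lesssim\|x\|_{\mathsf h^p}$ and $\|x\|_{\mathsf h^1}\approx\|x\|_{\mathcal H^1}$.*

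**Proof.** By density and by taking adjoints, it suffices for the first assertion to bound $y=\sum_{n\le N} a_n\cdot h$ with bounded $a_n$. Put
$$s_n^2=\delta+\sum_{i\le n}\sum_k|a_{i,k}|^2,\qquad t_n=s_n^{2-p},\qquad v_i=(t_i-t_{i-1})^{1/2},$$
with $t_{-1}=0$. Then $y=\sum u_iv_i$, where $u_i=\sum_{n\ge i}(a_n\cdot h)t_n^{-1}v_i$. By orthogonality and concavity,
$$\sum_i\|u_i\|_2^2=\sum_{n,k}\tau(|a_{n,k}|^2s_n^{p-2})\le\tfrac2p\,\tau(s_N^p).$$
Hölder's inequality gives $\|y\|_p\le(2/p)^{1/2}\|s_N\|_p$. Now let $\delta\to0$.

The bound $\|x\|_{\mathcal H^1}\lesssim\|x\|_{\mathsf h^1}$ follows from (1.1). For the converse we use the non-commutative Lépingle-Yor inequality ([Q]; see also [RWX]): for adapted $(\xi_n)$,
$$\Big\|\Big(\sum|\mathcal E_{n-1}\xi_n|^2\Big)^{1/2}\Big\|_1\le C\Big\|\Big(\sum|\xi_n|^2\Big)^{1/2}\Big\|_1 .$$
Apply it to $\xi_n=h_{n,k}\,dy_n$ and to $\xi_n=h_{n,k}\,dz_n^*$. ∎

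Let $x$ be a finite $V$-martingale with coefficients in $\mathcal M$; we call such an $x$ *simple*. For $\lambda>0$ define
$$K(\lambda)=K_x(\lambda)=\inf\Big\{\lambda\,\tau\Big(1-\bigwedge_nq_n\Big)+\lambda^{-1}\sum_n\|q_n\varphi_nq_n\|_2^2\Big\},$$
the infimum being over decreasing sequences of projections $q_n\in\mathcal M_n$. From now on $\lambda,\mu,\Lambda$ are integer powers of $2$. Put
$$\bar K(\lambda)=\sum_{\mu\ge\lambda}\frac\lambda\mu K(\mu),\qquad\mathcal K_p=\sum_\lambda\lambda^{p-1}K(\lambda).$$
Since $K(\lambda)\le\min(\lambda,\|x\|_2^2/\lambda)$, the sum $\mathcal K_p$ is finite. Also $\sum\lambda^{p-1}\bar K(\lambda)\lesssim\mathcal K_p$.

Choose $(q^\mu_n)$ attaining $K(\mu)$ within a factor $2$. Set
$$e^\lambda_n=\bigwedge_{\mu\ge\lambda}q_n^\mu,\qquad \pi^\lambda=1-\bigwedge_ne_n^\lambda .$$
Let $x^{(\lambda)}$ be the $V$-martingale with coefficients $e^\lambda_n\varphi_ne^\lambda_n$. Then
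$$\tau(\pi^\lambda)\le2\bar K(\lambda)/\lambda,\qquad\|x^{(\lambda)}\|_2^2\le2\lambda K(\lambda).\tag{1.3}$$

**Lemma 1.2.** *For $\mu>\lambda$, each component of $x-x^{(\lambda)}$ and of $x^{(\mu)}-x^{(\lambda)}$ has rank at most $2\tau(\pi^\lambda)$. Moreover $\|x\|_{\mathsf h^p}^p\lesssim\mathcal K_p$.*

**Proof.** The coefficients of $x^{(\mu)}-x^{(\lambda)}$ are
$$(e_n^\mu-e_n^\lambda)\varphi_ne_n^\mu+e_n^\lambda\varphi_n(e_n^\mu-e_n^\lambda).$$
The first terms have left support below $\pi^\lambda$, and the second terms have right support below $\pi^\lambda$. The same holds with $1$ in place of $e^\mu_n$. This proves the rank bounds.

Use the row square function for the first terms and the column square function for the second. Hölder's inequality gives
$$\|x^{(2\lambda)}-x^{(\lambda)}\|^p_{\mathsf h^p}\lesssim\tau(\pi^\lambda)^{1-p/2}\|x^{(2\lambda)}\|_2^p\lesssim\lambda^{p-1}\big(\bar K(\lambda)+K(2\lambda)\big).$$
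In $L^2$, $x^{(\lambda)}$ tends to $x$ as $\lambda\to\infty$ and to $0$ as $\lambda\to0$. Summing over $\lambda$ finishes the proof. ∎

## 2. The main result

**Theorem 2.1.** *The following are equivalent.*

*(i) $V^{(1)}=0$.*

*(ii) There are $p_0<1$ and $C$, depending only on $\mathcal A$ and $V$, such that for every $\mathcal M_0$ and every finite $V$-martingale $x$,*
$$C^{-1}\|x\|_{\mathsf h^p}\le\|x\|_p\le C\|x\|_{\mathsf h^p},\qquad p_0\le p\le1 .$$

*(iii) There is $C$ such that $\|x\|_{\mathcal H^1}\le C\|x\|_1$ for every finite $V$-martingale $x$, whenever $\mathcal M_0$ is a matrix algebra.*

*If $\mathcal A$ is not commutative, it suffices to take $\mathcal M_0=\mathbb C$ in (iii).*

One consequence is a theorem of F. and M. Riesz type.

**Corollary 2.2.** *If $V^{(1)}=0$, every $L^1$-bounded $V$-martingale belongs to $\mathcal H^1$ and converges in $L^1$.*

Here is the plan of the proof. We dominate $x$ by a positive martingale $w$. Step 1 bounds $K(\lambda)$, up to a small error, by the part of $\varphi$ on which $w$ is small on both sides. Step 2 shows that this part is small at most levels. Step 3 deduces (ii), and Step 4 proves the converse. We begin with three lemmas.

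Let $x$ be simple with $\|x\|_1\le B$. Put
$$w=\sum_j(|x^j|+|x^{j*}|),\qquad w_n=\mathcal E_nw,\qquad w_{n+1}-w_n=\psi_n\cdot h .$$
We usually suppress the time index $n$, and a superscript $+$ indicates time $n+1$. For $t>0$ let
$$W_t=w_n+t,\qquad r_t=W_t^{-1},\qquad P_t=t\,r_t,\qquad Q_t=1-P_t .$$

The matrix $\begin{pmatrix}w_n&x^j_n\\x_n^{j*}&w_n\end{pmatrix}$ is positive. Hence $x^j_n=w_n^{1/2}Yw_n^{1/2}$ for a contraction $Y$, and likewise with $W_t$ in place of $w_n$. Also $\psi_k=\psi_k^*$ and $\pm\psi_k\le\|h_k\|\,w_n$. By (1.1), $r_t\le\kappa\,r_t^+$. Define the residuals
$$\rho_t=\varphi-x\,r_t\psi,\qquad\rho'_t=\varphi-\psi\,r_t\,x ,$$
where $\rho^j_{t,k}=\varphi^j_k-x^jr_t\psi_k$, and similarly for $\rho'_t$.

**Lemma 2.3.** *For every $t>0$,*
$$\sum_n\|\rho_tr_t^{1/2}\|_2^2+\sum_n\|r_t^{1/2}\rho'_t\|_2^2+\sum_n\|(r^+_t)^{1/2}(\rho'_t\cdot h)\|_2^2\lesssim B,\tag{2.1}$$
$$\sum_n\|r_t\psi r_t^{1/2}\|_2^2+\sum_n\|r_t(\psi\cdot h)(r_t^+)^{1/2}\|_2^2\lesssim B/t^2,\tag{2.2}$$
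$$\sum_n\|r_t^{1/2}\psi r_t^{1/2}\|_2^2+\sum_n\|r_t^{1/2}\varphi r_t^{1/2}\|_2^2\lesssim B/t.\tag{2.3}$$

**Proof.** Drop the index $t$. From $x^+=xrW^++\rho\cdot h$ we get
$$\tau(x^+r^+x^{+*})=\tau(xrx^*)+\|(\rho\cdot h)(r^+)^{1/2}\|_2^2 .$$
Sum over $n$, and use $xrx^*\le w_n$ and $r\le\kappa r^+$. The same argument applied to $x^*$ completes (2.1).

Next, $r^+=r-r(\psi\cdot h)r+r(\psi\cdot h)r^+(\psi\cdot h)r$. So the second sum in (2.2) telescopes, and is at most $\tau(t^{-1}-(w_0+t)^{-1})\le\tau(w)/t^2$. The first sum is at most $\kappa$ times the second.

Finally,
$$\|r_t^{1/2}\psi r_t^{1/2}\|_2^2=2\int_t^\infty\|r_u\psi r_u^{1/2}\|_2^2\,du,\qquad r^{1/2}\varphi r^{1/2}=Yr^{1/2}\psi r^{1/2}+r^{1/2}\rho r^{1/2}.$$
Thus (2.3) follows from (2.1) and (2.2). ∎

The second lemma is Cuculescu's construction, with a drift and with errors of small rank.

**Lemma 2.4.** *Let $0\le H_n\in\mathcal M_n$ for $0\le n\le N$. Suppose that $H_{n+1}\le H'_{n+1}+Z_{n+1}$, where $H'_{n+1},Z_{n+1}$ are positive elements of $\mathcal M_{n+1}$. Suppose also that $\tau(q(H'_{n+1}-H_n))\le a_n$ for every projection $q\in\mathcal M_n$ with $qH_nq\le1$. Then there are decreasing projections $q_n\in\mathcal M_n$ such that $q_nH_nq_n\le1$ and*
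$$\tau(1-q_N)\le\tau(H_0)+\sum_n(a_n+\operatorname{rk}Z_{n+1}).$$

**Proof.** Let $q_0=1_{[0,1]}(H_0)$. Given $q_n$, put
$$q'=q_n1_{[0,1]}(q_nH'_{n+1}q_n),\qquad q_{n+1}=q'\wedge\ker Z_{n+1}.$$
Then $\tau(q'-q_{n+1})\le\operatorname{rk}Z_{n+1}$, and
$$\tau(q_{n+1}H_{n+1})+\tau(q_n-q')\le\tau(q_nH'_{n+1})\le\tau(q_nH_n)+a_n .$$
Sum over $n$. ∎

The third lemma involves no filtration. Let $W\ge1$ belong to a von Neumann algebra with a finite trace, not necessarily normalized. Let $\mathsf L,\mathsf R$ be left and right multiplication by $W$ on $L^2$. Put
$$D=\log\mathsf L-\log\mathsf R,\qquad\|z\|_\pm^2=\langle z,(\mathsf L+\mathsf R)^{\pm1}z\rangle .$$
Thus $\|z\|_+^2=\|W^{1/2}z\|_2^2+\|zW^{1/2}\|_2^2$ and $|\tau(zz')|\le\|z\|_-\|z'\|_+$.

**Lemma 2.5.** *Assume $V^{(1)}=0$. Consider a sequence of such algebras, each containing $W\ge 1$ and elements*

- *$x^j=W^{1/2}Y^jW^{1/2}$ with $\|Y^j\|\le1$,*
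- *$\psi_k=\psi_k^*$,*
- *$\varphi^j_k$ with $\sum\theta_{jk}\varphi^j_k=0$ for all $\theta$.*

*For $c>0$ let $y_c^j=(\mathsf L+c\mathsf R)^{-1}x^j$. Suppose that*
$$\|(1+|D|)^{1/2}\varphi\|_-\le1,\qquad\|(1+|D|)^{1/2}\psi\|_-\le1,\tag{2.4}$$
*and that for every $c>0$, along the sequence,*
$$\delta_c:=\varphi-\psi y_c-c\,y_c\psi\quad\text{satisfies}\quad\|\delta_c\|_-\to0.\tag{2.5}$$
*Then $\|\varphi\|_-\to0$.*

**Proof.** Write $z^f=f(D)z$ and $z_I=1_I(D)z$. Suppose $f$ belongs to the Fourier algebra $A(\mathbb R)$, say $f(\alpha)=\int\hat f(t)e^{it\alpha}dt$. Then
$$z^f=\int\hat f(t)\,W^{it}zW^{-it}\,dt,\qquad\text{so}\qquad\|z^f\|_\infty\le\|f\|_A\|z\|_\infty .$$
We have $y_c=Y^{f_c}$ with $f_c(\alpha)=e^{\alpha/2}/(e^\alpha+c)$. The $f_c$ are multiples of the translates of $1/\cosh(\alpha/2)$, whose Fourier transform has no zeros. So they span a dense subspace of $A(\mathbb R)$.

Put $g_k=(\mathsf L+\mathsf R)^{-1}\psi_k=g_k^*$ and $v_k=g_kW^{1/2}$. By (2.4),
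$$\|(1+|D|)^{1/2}g\|_+\le1,\qquad\|(1+|D|)^{1/2}v\|_2\le1.\tag{2.6}$$
Since $xg=W^{1/2}Yv^*$ and $gx=vYW^{1/2}$, the element $E=\varphi-xg-gx$ is bounded in $\|\cdot\|_-$.

*(a) Approximate commutation.* Fix $I=[-d,d]$. On the range of $1_I(D)$ the operators $\mathsf L$ and $\mathsf R$ are comparable. For bounded $a$, both $\|agW^{1/2}\|_2$ and $\|W^{1/2}ga\|_2$ are at most $\|a\|_\infty$. Hence
$$\|[g,a]_I\|_+\le C_d\|a\|_\infty.\tag{2.7}$$
Substituting $\psi=Wg+gW$ and $x=Wy_c+cy_cW$ gives
$$E=\delta_c+(\mathsf L-c\mathsf R)[g,y_c].\tag{2.8}$$

Cut $I$ into $O(d/\eta)$ intervals $I'$ of length at most $\eta$. On each of them use (2.8) with $\log c\in I'$. By (2.5) and (2.7), $\limsup\|E_{I'}\|_-\le C_d\,\eta$. Summing squares and letting $\eta\to0$, we obtain
$$\|E_I\|_-\to0.\tag{2.9}$$

By (2.8) again, $\|[g,y_c]_{I''}\|_+\to0$ for every compact $I''\subset I$ not containing $\log c$. On $[\log c-\eta,\log c+\eta]$, replace $c$ by $c'=ce^{2\eta}$. By (2.7) the error is at most $C_d\|f_c-f_{c'}\|_A$, which tends to $0$ with $\eta$. Therefore $\|[g,y_c]_I\|_+\to0$. By density and (2.7), $\|[g,Y^f]_I\|_+\to0$ for every $f\in A(\mathbb R)$. Taking adjoints gives the same for $Y^*$.

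Now let $a=(Y^{j*})^f$ with $f\in C_c^\infty(\mathbb R)$. Then $a$ and $W^{\pm1/2}aW^{\mp1/2}$ are uniformly bounded, and $a$ has spectrum, relative to $D$, in a fixed compact set. Spectra add under multiplication. So by (2.6), $ag$ and $ga$ are bounded in $\|\cdot\|_+$, and their parts outside $[-d,d]$ are $O(d^{-1/2})$. Consequently
$$\|[g_k,a]\|_+\to0,\qquad\tau(E\,ag_l)\to0.\tag{2.10}$$

*(b) Use of the prolongation.* For such an $a$ put $\Theta^j_{kl}=\tau(\varphi^j_k\,ag_l)$. By (2.10),
$$\Theta^j_{kl}=\tau(x^jg_kag_l)+\tau(x^jag_lg_k)+o(1)=\tau(x^jg_kag_l)+\tau(x^jg_lag_k)+o(1).$$
The last error is $\tau(Y^jW^{1/2}[a,g_l]v_k)$. Thus $\Theta$ is asymptotically symmetric in $k,l$, and its $(j,k)$-slices lie in $V$. By (1.2), $\Theta\to0$.

Take $l=k$ and drop the indices. We have shown $\tau(xgag)\to0$. By (2.10), also $\tau(xg^2a)\to0$ and $\tau(xag^2)\to0$.

*(c) Positivity.* Let $f\in C_c^\infty$ be real and even. In the last two limits take, respectively,
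$$a=W^{1/2}(Y^*)^fW^{-1/2}\qquad\text{and}\qquad a=W^{-1/2}(Y^*)^fW^{1/2}.$$
Both are of the form allowed in (a). We get $\langle vZ,vZ^f\rangle\to0$ for $Z=Y^*$ and for $Z=Y$.

Choose $f=f_0(\cdot/d)$, with $f_0\ge0$ and $f_0=1$ on $[-1,1]$. By (2.6), $\|e^{itD}v-v\|_2^2\le2|t|$. Hence
$$\|vZ^f-(vZ)^f\|_2\le\int|\hat f(t)|\,\|e^{itD}v-v\|_2\,dt\le Cd^{-1/2}.$$
It follows that $\limsup\|(vZ)_{[-d,d]}\|_2^2\le Cd^{-1/2}$. The left side increases with $d$, so it is zero for every $d$.

Therefore $\|(xg)_I\|_-\to0$ and $\|(gx)_I\|_-\to0$. By (2.9), $\|\varphi_I\|_-\to0$ for every $I$. Now (2.4) gives the conclusion. ∎

**Proof of Theorem 2.1.** In Steps 1–3 we assume $V^{(1)}=0$. By density we may suppose that $x$ is simple. The number $\varepsilon$ is a negative power of $2$.

**Step 1.** *There is a power of two $S_\varepsilon\ge1$, depending only on $\varepsilon$, such that if $\|x\|_1\le B$, then*
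$$K(\lambda)\lesssim\varepsilon B+\lambda^{-1}\sum_n\|P_{\lambda S_\varepsilon}\varphi P_{\lambda S_\varepsilon}\|_2^2.\tag{2.11}$$

By homogeneity we take $\lambda=1$. Put $s=\varepsilon^{-3}$, $P=P_s$ and $Q=Q_s$.

*Choice of scales.* Summing over powers of two $u\ge s$, we have $\sum_u u\,r_u^2\lesssim r_s$. By (2.2), $\sum_n\|r_s^{1/2}\psi P\|_2^2\lesssim B$. So among the first $\varepsilon^{-4}$ powers of two $u\ge\varepsilon^{-5}$ there is one with
$$u\sum_n\|r_u\psi P\|_2^2\lesssim\varepsilon^4B .$$
Fix this $u$ and set
$$S=u\varepsilon^{-2},\qquad U=u\varepsilon^{-4},\qquad\beta_k=r_u\psi_kP,\qquad\rho=\rho_u,\qquad\rho'=\rho'_u .$$
Then $S\le S_\varepsilon:=2^{\varepsilon^{-4}}\varepsilon^{-7}$. Since $W_U\le W_u+U$ and $P^2W_u\le2u$, the above estimates and (2.1) give
$$\sum_n\|W_U^{1/2}\beta\|_2^2\lesssim B,\qquad\sum_n\big(\|\rho P\|_2^2+\|P\rho'\|_2^2\big)\lesssim uB.\tag{2.12}$$
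By the definition of the residuals,
$$x^j\beta_l=(\varphi_l^j-\rho_l^j)P,\qquad\beta_k^*x^j=P(\varphi^j_k-\rho'^j_k).\tag{2.13}$$

*The processes to be stopped.* Introduce the martingales $\gamma_n^{k,i}=\sum_{n'<n}\beta^*_{n',k}h_{n'+1,i}$. Let $F$ run over the following adapted processes, all starting at $0$:
$$F^{\theta,i}=\sum_{j,k}\theta_{jk}\gamma^{k,i}x^j,\qquad F^j=x^j-\sum_k\gamma^{k,k}x^j,\qquad\tilde F^j=P_Sx^j .$$
We will apply Lemma 2.4 to
$$H_n=\varepsilon w_n+\varepsilon\sum_{k,i}\gamma^{k,i} W_U\gamma^{k,i*}+\varepsilon^{-1}\sum_FF\,r_UF^* .$$
Note that $\tau(H_0)\lesssim\varepsilon B$. If $q\in\mathcal M_n$ is a projection with $qH_nq\le1$, then
$$qw_nq\le\varepsilon^{-1},\qquad\|q\gamma W_U^{1/2}\|_\infty^2\le\varepsilon^{-1},\qquad\|qFr_U^{1/2}\|^2_\infty\le\varepsilon.\tag{2.14}$$
Since $Q^2W_s\le w_n$, we also have $\|qQW_s^{1/2}\|^2_\infty\le\varepsilon^{-1}$.

Let $G=r_U^{1/2}(\psi\cdot h)r_U^{1/2}$. Then $-1<G\le\kappa$, $\mathcal E_nG=0$, and $\sum_n\|G\|_2^2\lesssim B/U$ by (2.3).

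The first term of $H$ is a martingale. For the second, expand the product and use (1.1):
$$\tau\big(q(\gamma^+W_U^+\gamma^{+*}-\gamma W_U\gamma^*)\big)\lesssim\|W_U^{1/2}\beta\|_2^2+\varepsilon^{-1/2}\|G\|_2\|W_U^{1/2}\beta\|_2 .$$
After multiplication by $\varepsilon$, these bounds have sum $\lesssim\varepsilon B$.

For the third term, note that $r_U^+=r_U^{1/2}(1+G)^{-1}r_U^{1/2}$, and that $(1+t)^{-1}\le1-t+2t^2$ for $t\ge-\frac12$. Define $H'_{n+1}$ by replacing $r_U^+$ in $H_{n+1}$ with $r_U^{1/2}(1-G+2G^2)r_U^{1/2}$. Then $H_{n+1}\le H'_{n+1}+Z_{n+1}$, where $Z_{n+1}\ge0$ and
$$\operatorname{rk}Z_{n+1}\lesssim\tau\big(1_{(-1,-1/2)}(G)\big)\le4\|G\|_2^2 .$$
Put $\Delta=(F^+-F)r_U^{1/2}$. Expanding and using (2.14), we see that the contribution of $F$ to $\tau(q(H'_{n+1}-H_n))$ is at most a constant times
$$\|G\|_2^2+\varepsilon^{-1}\|q\Delta\|_2^2+\varepsilon^{-1/2}\|\mathcal E_n\Delta\|_1 .$$
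So it suffices to bound $\|q\Delta\|_2^2$ and $\|\mathcal E_n\Delta\|_1$ by quantities independent of $q$, with sums $\lesssim\varepsilon^2B$.

We have $\gamma^+x^+-\gamma x=(\gamma^+-\gamma)x+\gamma^+(x^+-x)$. Use (2.13) and $\sum\theta_{jk}\varphi^j_k=0$. The increments of $F^{\theta,i}$ and $F^j$ are then linear combinations of the four kinds of terms below, where $h$ stands for any $h_{n+1,i}$.

- The terms $P\rho'h$ have conditional mean zero. By (2.12), $\sum\|P\rho'r_U^{1/2}\|_2^2\lesssim uB/U$.
- The terms $Q\varphi h$ have conditional mean zero, and $\|qQ\varphi r_U^{1/2}\|_2^2\le\varepsilon^{-1}\|r_s^{1/2}\varphi r_s^{1/2}\|_2^2$. The sum is $\lesssim B/(\varepsilon s)$.
- The terms $\gamma\varphi h$ have conditional mean zero, and $\|q\gamma\varphi r_U^{1/2}\|_2^2\le\varepsilon^{-1}\|r_U^{1/2}\varphi r_U^{1/2}\|_2^2$. The sum is $\lesssim B/(\varepsilon U)$.
- For the terms $\beta^*\varphi hh$, write $\beta^*\varphi r_U^{1/2}=(P\psi r_u^{1/2})(r_u^{1/2}\varphi r_U^{1/2})$. The first factor has operator norm $\lesssim s^{1/2}$. By (2.2) and (2.3), the squared $L^2$-norms have sum $\lesssim sB/u$, and the $L^1$-norms have sum $\lesssim B/\sqrt u$.

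Finally, the increment of $\tilde F$ is $S\,r_S^+(\rho'_S\cdot h)$. Its conditional mean is $-S\,\mathcal E_n\big(r_S(\psi\cdot h)r_S^+(\rho_S'\cdot h)\big)$. By (2.1) and (2.2), in this case
$$\sum\|\Delta\|_2^2\lesssim SB/U,\qquad\sum\|\mathcal E_n\Delta\|_1\lesssim B/\sqrt U .$$

With our choice of scales, all these bounds are $\lesssim\varepsilon^2B$. Lemma 2.4 therefore gives decreasing projections $q_n$ satisfying (2.14), with $\tau(1-q_N)\lesssim\varepsilon B$.

*Use of the prolongation.* Write $q=q_n$. By (2.12) and (2.14),
$$\sum_n\|qF\beta\|_2^2\lesssim\varepsilon B\quad\text{for each }F.\tag{2.15}$$
Fix $i$ and consider $\Theta^j_{kl}=q\gamma^{k,i}x^j\beta_l$. By (2.13), the two quantities (1.2) are
$$qF^{\theta,i}\beta_l\qquad\text{and}\qquad-q\gamma^{k,i}\sum_{j,l}\theta_{jl}\rho^j_lP .$$
The first is controlled by (2.15). The second is controlled by (2.12), since $\|q\gamma\|_\infty^2\le1/(\varepsilon U)$. Hence $\sum_n\|\Theta\|_2^2\lesssim\varepsilon B$. Applying (2.15) to $F^j$, we conclude that
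$$\sum_n\|qx\beta\|_2^2\lesssim\varepsilon B .$$

Now write
$$q\varphi P=qP_S\varphi P+qx\beta-q\tilde F\beta+qQ_S\rho P .$$
Since $\|qQ_S\|_\infty^2\le1/(\varepsilon S)$, we obtain
$$\sum_n\|q\varphi P\|_2^2\lesssim\varepsilon B+\sum_n\|P_{S_\varepsilon}\varphi P_{S_\varepsilon}\|_2^2 .$$
Repeat the construction for $x^*$, whose constraint space is the complex conjugate of $V$. Taking the infimum of the two sequences of projections, we get the same bound for $P\varphi q$ as well. Lastly,
$$q\varphi q=q\varphi Pq+qP\varphi q-qP\varphi Pq+qQ\varphi Qq,$$
and $\sum_n\|qQ\varphi Qq\|_2^2\lesssim\varepsilon^{-2}B/s=\varepsilon B$ by (2.3). This proves (2.11).

**Step 2.** *There is an integer $\ell\ge1/\varepsilon$, depending only on $\varepsilon,\mathcal A,V$, such that if $\|x\|_1\le B$ and $\|x\|_2^2\le2^\ell B$, then*
$$\sum_{i=0}^{\ell-1}K(2^i)\lesssim\varepsilon\ell B.\tag{2.16}$$

At time $n$, define $\|\cdot\|_-$ using $W=w_n+1$. For $a,b\ge0$, summing over powers of two,
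$$\sum_{t\ge1}\frac{t^3}{(a+t)^2(b+t)^2}\lesssim\frac1{a+b+2}.$$
Hence $\sum_{t\ge1}t^{-1}\|P_t\varphi P_t\|_2^2\lesssim\|\varphi\|_-^2$. By Step 1, the left side of (2.16) is
$$\lesssim\varepsilon\ell B+S_\varepsilon\sum_n\|\varphi_n\|_-^2 .$$
It therefore suffices to show that $(\ell B)^{-1}\sum_n\|\varphi_n\|_-^2\to0$ along any sequence of such martingales with $\ell\to\infty$.

We apply Lemma 2.5 in the algebra $\bigoplus_{n<N}\mathcal M_n$, with the trace $(C\ell B)^{-1}\sum_n\tau$ and $C$ large. It remains to check (2.4) and (2.5).

For $a,b>0$,
$$\int_0^\infty\frac{dt}{(a+t)(b+t)}\approx\frac{1+|\log(a/b)|}{a+b}.$$
Also $\|w\|_2^2\lesssim2^\ell B$. Hence, by (2.3), for $z=\varphi$ or $z=\psi$,
$$\sum_n\|(1+|D|)^{1/2}z_n\|_-^2\lesssim\int_1^\infty\sum_n\|r_t^{1/2}z_nr_t^{1/2}\|_2^2\,dt\lesssim\int_1^\infty\min\Big(\frac Bt,\frac{2^\ell B}{t^2}\Big)dt\lesssim\ell B .$$
This is (2.4).

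For (2.5), put $I_n=\langle x_n,(\mathsf L+c\mathsf R)^{-1}x_n\rangle$. Since $x^+=(\mathsf L^++c\mathsf R^+)y_c+\delta_c\cdot h$, we have
$$I_{n+1}=I_n+\langle\delta_c\cdot h,(\mathsf L^++c\mathsf R^+)^{-1}(\delta_c\cdot h)\rangle\ge I_n+\kappa^{-1}(1+c)^{-1}\|\delta_c\|_-^2 .$$
On the other hand, $I_N\le(2\sqrt c)^{-1}\|W^{-1/4}xW^{-1/4}\|_2^2\lesssim c^{-1/2}\tau(w)$. Thus $\sum_n\|\delta_c\|_-^2\le C_cB$. After division by $\ell B$, this gives (2.5).

**Step 3.** *(i) implies (ii).*

Let $x$ be any simple $V$-martingale, and take $\ell$ from Step 2. Put
$$d(t)=\sum_j\tau\big(1_{(t,\infty)}(|x^j|)\big).$$
Fix $\lambda$, and let $\Lambda=2^\ell\lambda$ and $z=x^{(\Lambda)}-x^{(\lambda)}$. This is again a simple $V$-martingale. By (1.3), $\|z\|_2^2\lesssim\Lambda K(\Lambda)$. We claim that
$$\|z\|_1\lesssim B_\lambda:=\int_\lambda^\Lambda d(t)\,dt+\bar K(\lambda)+\bar K(\Lambda).\tag{2.17}$$

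Work with one component, with polar decomposition $x=v|x|$, and put $x'=v\min(|x|,\Lambda)$. By Lemma 1.2 and (1.3),
$$\operatorname{rk}(x-x')\le\operatorname{rk}(x-x^{(\Lambda)})+\Lambda^{-2}\|x^{(\Lambda)}\|_2^2\lesssim\bar K(\Lambda)/\Lambda .$$
So $z$ differs from $x'-x^{(\lambda)}$ by an operator of rank $\sigma\lesssim\bar K(\Lambda)/\Lambda$. Also $\operatorname{rk}z\lesssim\bar K(\lambda)/\lambda$.

The singular numbers satisfy $\mu_{t+\sigma}(z)\le\mu_t(x'-x^{(\lambda)})$ (see [FK]). Therefore
$$\|z\|_1\le\sigma^{1/2}\|z\|_2+\int_\lambda^\Lambda d(t)\,dt+\lambda\operatorname{rk}z+(\operatorname{rk}z)^{1/2}\|x^{(\lambda)}\|_2 .$$
This proves (2.17). Applying Step 2 to $z/\lambda$, we get
$$\sum_{\lambda\le\mu<\Lambda}K_z(\mu)\lesssim\varepsilon\ell B_\lambda .$$

To return to $x$, replace any competitor $(q_n)$ for $K_z(\mu)$ by $(q_n\wedge e_n^\Lambda)$. This shows that
$$K(\mu)\le2K_z(\mu)+\mu\,\tau(\pi^\Lambda)+2\mu^{-1}\|x^{(\lambda)}\|_2^2 .$$
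Summing over $\mu$ and using (1.3), we find
$$\sum_{\lambda\le\mu<\Lambda}K(\mu)\lesssim\varepsilon\ell\int_\lambda^\Lambda d(t)\,dt+\varepsilon\ell\,\big(\bar K(\lambda)+\bar K(\Lambda)\big).$$

Let $1-1/\ell\le p\le1$. Then $t^{p-1}$ varies by a factor at most $2$ on $[\lambda,\Lambda]$. Multiply the last inequality by $\lambda^{p-1}$ and sum over all $\lambda$. Each point lies in $\ell$ of the intervals $[\lambda,\Lambda)$. Hence
$$\mathcal K_p\le C\varepsilon\ell\,\|x\|_p^p+C\varepsilon\,\mathcal K_p,$$
where $C$ depends only on $\mathcal A$ and $V$. Recall that $\mathcal K_p<\infty$. Fixing $\varepsilon\le1/(2C)$, we obtain $\mathcal K_p\lesssim\|x\|_p^p$. Lemmas 1.1 and 1.2 now give (ii), with $p_0=1-1/\ell$.

**Step 4.** *(iii) implies (i).*

The example is modelled on that of [HP]. Let $0\ne\Theta\in V^{(1)}$. Let $\mathcal M_0$ be the $2n\times2n$ matrices; by homogeneity we may use the unnormalized trace. Define
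$$x^j=\sum_{a\ne b}e_{ab}\sum_{k,l}\Theta^j_{kl}\,h_{a,k}h_{b,l}.$$
The $t$-th difference of $x$ consists of the terms with $\max(a,b)=t$. So the two conditions defining $V^{(1)}$ show that $x$ is a $V$-martingale.

Apart from a diagonal matrix with bounded entries, $x^j$ is a linear combination of the products
$$\Big(\sum_ae_{a1}h_{a,k}\Big)\Big(\sum_be_{1b}h_{b,l}\Big).$$
Each factor has $L^2$-norm $\sqrt{2n}$. Hence $\|x\|_1=O(n)$.

Let $y=\sum(-1)^tdx_t$. By Lemma 1.1, $\|y\|_1\lesssim\|y\|_{\mathcal H^1}=\|x\|_{\mathcal H^1}$. Choose $j,k,l$ with $\Theta^j_{kl}\ne0$. Multiply $y^j$ by $\operatorname{diag}(h_{a,k})$ on the left and by $\operatorname{diag}(h_{b,l})$ on the right, and apply $\mathcal E_0$. This operation is bounded on $L^1$, uniformly in $n$. The result is
$$\Theta^j_{kl}\,\big((-1)^{\max(a,b)}\big)_{a\ne b}.$$
The odd rows and even columns of the last matrix form the $n\times n$ matrix with entries $1$ on and above the diagonal and $-1$ below it. Its trace norm is at least $c\,n\log n$ (cf. [KP]). So (iii) fails.

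If $\mathcal A$ is not commutative, then $\mathcal A^{\otimes n'}$ contains the $2n\times2n$ matrices, non-unitally, for $n'$ large. The same example can then be placed after time $n'$, with $\mathcal M_0=\mathbb C$.

Since (ii) implies (iii) by Lemma 1.1, the proof is complete. ∎

**Proof of Corollary 2.2.** The stopped martingales have decompositions $\varphi_n=a_n^N+b_n^N$ with uniformly bounded column and row norms. Along an ultrafilter in $N$, take weak$^*$ limits of the entries in $\mathcal M_n^*$, and then take their normal parts.

Taking normal parts is contractive, acts entrywise on matrices, and commutes with normal conditional expectations. So we obtain $\varphi_n=a_n+b_n$, with all partial column and row norms bounded in $L^1$. Thus $x\in\mathcal H^1$. The tails of the two square functions tend to $0$ in $L^1$, so $x$ converges in $L^1$ by Lemma 1.1. ∎

**Remark.** Lemma 2.5 is qualitative, so the proof gives no value for $p_0$. The tensor structure is used in an essential way, and we make no claim about general filtrations.

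## 3. Examples

In this section and in the appendix, we assume that $\mathcal A$ is not commutative or that $\mathcal M_0$ contains matrix algebras of all sizes. The positive assertions hold without this assumption. We now allow $x_0\ne0$.

**I. Martingale transforms.** Let $A_1,\dots,A_J$ be complex $m\times m$ matrices. Let $T_jx$ be the martingale starting at $0$ with coefficients $A_j\varphi_n$. We say that the family *characterizes* $\mathcal H^1$ if
$$\mathcal H^1=\{x\in L^1(\mathcal M):T_jx\in L^1(\mathcal M)\ \text{ for }1\le j\le J\}.$$

**Theorem 3.1.** *The family $(A_j)$ characterizes $\mathcal H^1$ iff it satisfies (0.2). In that case (0.1) holds.*

**Proof.** Take $V=\{(\xi,A_1\xi,\dots,A_J\xi):\xi\in\mathbb C^m\}$. A tensor $(\Theta^0,\dots,\Theta^J)$ lies in $V^{(1)}$ iff $\Theta^j=A_j\Theta^0=\Theta^0A_j^t$ for all $j\ge1$. So (0.2) says exactly that $V^{(1)}=0$.

By Lemma 1.1, each $T_j$ is bounded on $\mathcal H^1$, and $\mathcal H^1\subset L^1$. If (0.2) holds, Theorem 2.1 gives (0.1) for finite martingales. Applying this to $x_{N'}-x_N$ gives the characterization.

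Conversely, the characterization implies (0.1) by the open mapping theorem. Step 4 then gives (0.2). ∎

**Corollary 3.2.**

*(a) A single transform never characterizes $\mathcal H^1$. Neither does a family of symmetric matrices.*

*(b) If $m\ge3$, there is a pair of transforms which characterizes $\mathcal H^1$.*

*(c) An algebra of matrices characterizes $\mathcal H^1$ iff it has no common eigenvector in $\mathbb C^m$.*

**Proof.** (a) Every matrix is similar to its transpose. For symmetric matrices, take $X=1$.

(b) Let $A_1=\operatorname{diag}(1,\dots,m)$, and let $A_2$ be the cyclic shift. The first equation in (0.2) forces $X$ to be diagonal. The second then forces $X=0$.

(c) A common eigenvector $\xi$ gives the solution $X=\xi\xi^t$. Conversely, let $X\ne0$ satisfy $AX=XA^t$ for all $A$ in the algebra. Then the range of $X$ is invariant, and
$$ABX=XB^tA^t=BAX .$$
So the algebra acts commutatively on this range, and has a common eigenvector there. ∎

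Part (a) includes families which satisfy Janson's condition, such as two real symmetric matrices with no common eigenvector. Part (b) applies to the natural filtration of the hyperfinite II$_1$ factor. There $\mathcal A=M_2$, $m=3$, and the $h_k$ are the Pauli matrices.

**II. Two noises.** Let $\xi,\eta\in\mathbb C^m$ be linearly independent, and let $V$ be the line spanned by $(\xi,\eta)$. An element of $V^{(1)}$ gives vectors $a,b$ with
$$\xi\otimes a=b\otimes\xi,\qquad\eta\otimes a=b\otimes\eta .$$
This forces $a=b=0$. We obtain the following.

**Corollary 3.3.** *Let $m\ge2$ and $p_0\le p\le1$. For every finite sequence $f_n\in L^1(\mathcal M_n)$,*
$$\Big\|\sum f_nh_{n+1,1}\Big\|_p+\Big\|\sum f_nh_{n+1,2}\Big\|_p\approx\inf\Big\{\Big\|\Big(\sum|a_n|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum|b_n^*|^2\Big)^{1/2}\Big\|_p\Big\},$$
*where the infimum runs over $f_n=a_n+b_n$ with $a_n,b_n\in L^p(\mathcal M_n)$.*

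The coefficients $f_n$ may depend on the past of both noises.

## 4. Applications to the Ito-Clifford integral

Consider the Clifford algebra over $L^2(\mathbb R_+;\mathbb C^2)$ with its natural filtration. It carries two anticommuting Fermionic Brownian motions $\Phi^1,\Phi^2$, against which one integrates as in [BSW].

As in [PX], $\|f\|_{\mathcal H^1[0,t]}$ is the norm in the sum of two spaces. These are the completions of the simple adapted processes for the norms
$$\Big\|\Big(\int_0^t|f|^2ds\Big)^{1/2}\Big\|_1\qquad\text{and}\qquad\Big\|\Big(\int_0^t|f^*|^2ds\Big)^{1/2}\Big\|_1 .$$
For one integral, the two-sided inequality of [PX, Theorem 4.1] fails at $p=1$. With two integrals it holds.

**Theorem 4.1.** *For every simple adapted $L^1$-process $f$ and every $t>0$, with absolute constants,*
$$\|f\|_{\mathcal H^1[0,t]}\approx\Big\|\int_0^tf\,d\Phi^1\Big\|_1+\Big\|\int_0^tf\,d\Phi^2\Big\|_1 .$$

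**Proof.** Let $\delta=t/N$. Suppose first that $f=f_n$ on $[n\delta,(n+1)\delta)$, where $f_n$ belongs to the algebra generated by the first $n$ increments of $\Phi^1$ and $\Phi^2$.

The Jordan-Wigner transformation identifies this algebra with $M_2^{\otimes n}$, in such a way that
$$\Phi^i_{(n+1)\delta}-\Phi^i_{n\delta}=\sqrt\delta\;\Gamma_nh_{n+1,i},\qquad\Gamma_n=h_{1,3}\cdots h_{n,3}.$$
So the two integrals are those of Corollary 3.3, with coefficients $\sqrt\delta f_n\Gamma_n$.

Right multiplication of the $n$-th coefficient by $\Gamma_n$ does not change the row square function. It conjugates the column square function by $\Gamma_N$. Hence Corollary 3.3 gives the inequality $\lesssim$. Also, Lemma 1.1 bounds each integral by the column norm of $f$, and by its row norm.

Such processes are dense among the adapted elements of $L^2([0,t];L^2)$, whose norm dominates all the quantities involved. So these inequalities extend to bounded simple adapted processes. Approximating the values in $L^1$ extends them to all simple adapted $L^1$-processes. The column and row bounds together give the inequality $\gtrsim$. ∎

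## Appendix

Let $\mathcal{BMO}$ be the space of all $b\in L^2(\mathcal M)$ such that
$$\sup_n\big\|\mathcal E_n|b-\mathcal E_{n-1}b|^2\big\|_\infty<\infty,\qquad\sup_n\big\|\mathcal E_n|(b-\mathcal E_{n-1}b)^*|^2\big\|_\infty<\infty,$$
where $\mathcal E_{-1}=0$. By [PX, Appendix], $(\mathcal H^1)^*=\mathcal{BMO}$ for the pairing $\tau(b^*x)$. We can now complement this duality with the Fefferman-Stein decomposition. Let $T_j^*$ be the transform associated with $A_j^*$.

**Theorem.** *We have*
$$\mathcal{BMO}=\mathcal M+T_1^*\mathcal M+\dots+T_J^*\mathcal M$$
*iff $(A_j)$ satisfies (0.2). In that case $\|b\|_{\mathcal{BMO}}$ is equivalent to the infimum of $\sum_{j=0}^J\|b_j\|_\infty$ over the representations $b=b_0+\sum_{j\ge1} T_j^*b_j$.*

**Proof.** The map $x\mapsto(x,T_1x,\dots,T_Jx)$ is bounded from $\mathcal H^1$ to $L^1(\mathcal M)^{J+1}$. Its adjoint is $(b_0,\dots,b_J)\mapsto b_0+\sum T_j^*b_j$. The adjoint is onto iff the map is bounded below, that is, iff (0.1) holds. By Theorem 3.1 and Step 4, this is equivalent to (0.2). The norm equivalence follows from the Hahn-Banach theorem. ∎
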